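\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title{Generalised Abundance and linear equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

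\begin{abstract}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective, and let $L$ be a nef $\Q$-divisor. The recent solution of the Generalised Abundance Conjecture gives a good model for some divisor numerically equivalent to $K_X+\Delta+L$. We determine exactly when $K_X+\Delta+L$ itself has one: the only obstruction lies on an orbit of the connected automorphism group of a minimal model of $(X,\Delta)$. There is no obstruction if $\chi(X,\OO_X)\neq0$, which strengthens the main results of Lazi\'c and Peternell on this question. We show that their statements fail for log canonical pairs, and prove log canonical versions under modified hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to decide when numerical equivalence can be replaced by $\Q$-linear equivalence in Generalised Nonvanishing and Generalised Abundance. We work over $\C$.

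Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective, and let $L$ be a nef $\Q$-divisor on $X$. Lazi\'c and Peternell \cite{LP20a} conjectured that $K_X+\Delta+L$ is numerically equivalent to an effective divisor, and to a semiample one if it is nef. These conjectures, as well as the Abundance Conjecture, are proved in recent preprints of OpenAI \cite{OAIa,OAIb,OAIc}; for abundance see also \cite{HJL26}. The conclusion is necessarily numerical, as a non-torsion divisor of degree zero on an elliptic curve shows. It leaves open which members of the numerical class have sections.

\subsection{Nonzero Euler characteristic}

The main discovery of \cite{LP20b} is that this question is related to $\chi(X,\OO_X)$. Suppose that $\chi(X,\OO_X)\neq0$. By \cite[Theorems A and E]{LP20b}, every $\Q$-divisor $G\equiv K_X+\Delta$ has $\kappa(X,G)\geq0$, and $G$ is semiample if $K_X+\Delta$ is. This is shown in dimensions at most $3$, and in general assuming termination of flips and the existence of good models. With further hypotheses on singular metrics, \cite[Theorem C]{LP20b} gives $\kappa(X,K_X+\Delta+tL)\geq0$ for small $t$, and an effective numerical representative for all $t\geq0$.

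Our first result has no hypothesis on metrics, and gives good models for all $t$ and for all members of the numerical class.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective and $\chi(X,\OO_X)\neq0$. Let $L$ be a nef $\Q$-divisor and let $t\geq0$ be rational.

Then every $\Q$-divisor $G\equiv K_X+\Delta+tL$ has a good model. In particular $\kappa(X,G)=\nu(X,G)\geq0$, and $G$ is semiample if it is nef.
\end{thmA}

We prove this in Section \ref{sec:criterion}.

\subsection{The exact obstruction}

The condition on the Euler characteristic is not necessary. Our main theorem replaces it by one which is necessary and sufficient, for each $L$ separately. It says that the passage to linear equivalence can only fail in the way it does on abelian varieties. We write $q(X)=h^1(X,\OO_X)$, and $\Aut^0(X,\Delta)$ for the identity component of the group of automorphisms of $X$ which preserve $\Delta$.

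\begin{thmA}\label{thm:B}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective. Let $\varphi\colon(X,\Delta)\dashrightarrow(X_0,\Delta_0)$ be a $\Q$-factorial minimal model, with Iitaka fibration $X_0\to Y$. Then $A:=\Aut^0(X_0,\Delta_0)$ is an abelian variety of dimension $q(X)-q(Y)$.

Let $o\colon A\to X_0$ be the orbit map of any point. For a nef $\Q$-divisor $L$ on $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(X,K_X+\Delta+tL)\geq0$ for some rational $t>0$,
\item[(b)] $K_X+\Delta+tL$ has a good model for every rational $t\geq0$,
\item[(c)] $o^*\varphi_*L$ is semiample on $A$.
\end{enumerate}
\end{thmA}

The divisor $o^*\varphi_*L$ is always nef. Thus (c) just asks that it be torsion on the largest abelian subvariety of $A$ on which it is numerically trivial. We deduce the optimal hypothesis in Theorem \ref{thm:A}.

\begin{corA}\label{cor:C}
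In the situation of Theorem \ref{thm:B} the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(X,G)\geq0$ for every $\Q$-divisor $G\equiv K_X+\Delta$,
\item[(b)] $K_X+\Delta+L$ has a good model for every nef $\Q$-divisor $L$,
\item[(c)] $\Aut^0(X_0,\Delta_0)$ is trivial, that is, $q(X)=q(Y)$.
\end{enumerate}
If $X$ is smooth, $\Delta=0$ and $K_X$ is nef, then these conditions hold if and only if every holomorphic $1$-form on $X$ has a zero, and they hold as soon as some Chern number of $X$ is nonzero.
\end{corA}

Both results are proved in Section \ref{sec:aut}. The description of $A$ extends a theorem of Xu \cite{Xu20} on klt Calabi--Yau pairs, which we use; see also \cite{Amb05}. For $\Delta=0$ it is closely related to the structure theorems of Church \cite{Chu24} and of Hao, Wang and Zhang \cite{HWZ24}. On surfaces, Fontanari proved semiampleness of a nef divisor $K_X+\Delta+L$ when $L$ is Cartier and not numerically proportional to $K_X+\Delta$; see the account in \cite[\S1.1]{OAIc}.

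\subsection{Log canonical pairs}

Theorems \ref{thm:A} and \ref{thm:B} rest on a criterion for generalised log canonical pairs. It applies, for instance, to $K_X+\Delta+L$ with $(X,\Delta)$ log canonical and $L$ nef, whether or not $K_X+\Delta$ is pseudoeffective. For a projective variety $W$ with a resolution $\wt W$ we set $\wt\chi(W):=\chi(\wt W,\OO_{\wt W})$, and we compute Iitaka dimensions on $\wt W$.

\begin{thmA}\label{thm:D}
Let $(X,B+M)$ be a projective generalised log canonical pair such that $D:=K_X+B+M$ is numerically equivalent to a semiample $\Q$-divisor. Let $\mathcal W$ be the set consisting of $X$ and of all log canonical centres of the pair.
\begin{enumerate}
\item[(i)] $D$ is semiample if and only if $\kappa(W,D|_W)\geq0$ for all $W\in\mathcal W$.
\item[(ii)] If $W\in\mathcal W$ and $\wt\chi(W)\neq0$, then $\kappa(W,D|_W)\geq0$.
\end{enumerate}
\end{thmA}

Part (i) is in the spirit of Kawamata's theorem on nef and abundant divisors \cite{Kaw85}. For klt pairs with $M=0$, the divisor $D$ is known to be semiample without further conditions, see \cite{CKP12}. The proof of Theorem \ref{thm:D} uses neither abundance nor termination of flips, so it gives a proof of \cite[Theorem E(ii)]{LP20b} which is independent of both.

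In Section \ref{sec:lc} we extend \cite[Theorems C(i) and E(i)]{LP20b} to log canonical pairs, again without hypotheses on metrics.

\begin{thmA}\label{thm:E}
Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta$ pseudoeffective and $\wt\chi(X)\neq0$, and let $L$ be a nef $\Q$-divisor. Then there exists $t_0>0$ such that $\kappa(X,G)\geq0$ for every rational $0\leq t\leq t_0$ and every $\Q$-divisor $G\equiv K_X+\Delta+tL$.
\end{thmA}

The examples in Section \ref{sec:examples} show that $\wt\chi(X)$ cannot be replaced here by $\chi(X,\OO_X)$, and that the log canonical centres cannot be ignored in Theorem \ref{thm:D}. In particular, both parts of \cite[Theorem A]{LP20b} fail for log canonical pairs. One would like to have Theorem \ref{thm:E} for all $t\geq0$, as in the klt case; we do not prove this.

The results of the preprints \cite{OAIa,OAIb,OAIc} on which we rely are stated in Theorem \ref{thm:input}. Theorems \ref{thm:D} and \ref{thm:aut} do not depend on them.

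\section{Preliminaries}\label{sec:prelim}

Here we fix the terminology and state the results which we quote. For singularities of pairs and the Minimal Model Program we follow \cite{KM98}.

\subsection{Models and numerically trivial divisors}

Divisors have rational coefficients unless stated otherwise. Nef divisors, and divisors which occur in a numerical equivalence, are $\Q$-Cartier. A divisor $D$ is \emph{$\Q$-effective} if $D\sim_\Q E$ for some $E\geq0$, it is \emph{torsion} if $D\sim_\Q0$, and it is \emph{num-semiample} if it is numerically equivalent to a semiample divisor. A \emph{fibration} is a morphism $f\colon X\to Y$ of normal projective varieties with $f_*\OO_X=\OO_Y$.

Let $\varphi\colon X\dashrightarrow X'$ be a birational contraction such that $D$ and $\varphi_*D$ are $\Q$-Cartier. It is \emph{$D$-non-positive} if on a common resolution $(p,q)\colon V\to X\times X'$ we have $p^*D=q^*\varphi_*D+E$ with $E\geq0$ exceptional over $X'$. It is a \emph{good model} of $D$ if moreover $\varphi_*D$ is semiample. In that case $\kappa(X,D)=\nu(X,D)\geq0$. If in addition $D$ is nef, then $E=0$ by the Negativity lemma, and $D$ is semiample.

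If $X$ has rational singularities and $\wt X\to X$ is a resolution, then $\wt\chi(X)=\chi(X,\OO_X)$ and $\Pic^0(X)\simeq\Pic^0(\wt X)$. Hence, up to $\Q$-linear equivalence, birational varieties with rational singularities have the same numerically trivial divisors.

\begin{lem}\label{lem:beta}
Let $X$ be a normal projective variety and let $Q\equiv0$ be a divisor on $X$. Then there are a morphism $\beta_Q\colon X\to A_Q$ to an abelian variety and a divisor $Q'\equiv0$ on $A_Q$ such that $Q\sim_\Q\beta_Q^*Q'$, with the following property. For a morphism $u\colon F\to X$ from a projective variety, $u^*Q$ is torsion if and only if $\beta_Q\circ u$ is constant.
\end{lem}

\begin{proof}
As $X$ is normal, $\Pic^0(X)$ is an abelian variety. After passing to a multiple, $Q$ is a point of $\Pic^0(X)$ which generates a Zariski dense subgroup of an abelian subvariety $J$. Let $A_Q$ be the dual of $J$. The normalised Poincar\'e bundle $\mathcal P$ on $X\times J$ defines $\beta_Q\colon X\to A_Q$, and $\beta_Q^*\colon\Pic^0(A_Q)=J\to\Pic^0(X)$ is the inclusion. This gives $Q'$.

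If $u^*Q$ is torsion, then the closed subgroup of $J$ on which $u^*$ vanishes contains a nonzero multiple of $Q$, so it equals $J$. By the Seesaw theorem the pullback of $\mathcal P$ to $F\times J$ comes from $J$, that is, $\beta_Q\circ u$ is constant. The converse is clear.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $f\colon X\to T$ be a fibration and let $D=f^*H+Q$, with $H$ ample and $Q\equiv0$. For a subvariety $W\subseteq X$ with a resolution $\wt W$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(W,D|_W)\geq0$,
\item[(b)] $Q$ is torsion on a very general fibre of the Stein factorisation of $\wt W\to T$,
\item[(c)] $\dim(f,\beta_Q)(W)=\dim f(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
A numerically trivial effective divisor is zero, so (a) implies (b). By Lemma \ref{lem:beta}, (b) implies (c). If (c) holds, then the sum of the pullbacks of $H$ and $Q'$ to the normalisation of $(f,\beta_Q)(W)$ is nef and big, hence $\Q$-effective. This gives (a).
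\end{proof}

\subsection{Generalised pairs}

A \emph{generalised pair} $(X,B+M)$ consists of a normal projective variety $X$, a divisor $B\geq0$, and a nef divisor $\wt M$ on a resolution $\pi\colon\wt X\to X$, such that $K_X+B+M$ is $\Q$-Cartier, where $M=\pi_*\wt M$. We may replace $\wt X$ by a higher model and $\wt M$ by its pullback. On a log resolution write
\begin{equation}\label{eq:crepant}
K_{\wt X}+\wt B+\wt M=\pi^*(K_X+B+M).
\end{equation}
The pair is \emph{g-lc}, respectively \emph{g-klt}, if all coefficients of $\wt B$ are at most $1$, respectively smaller than $1$. The \emph{lc centres} of a g-lc pair are the images of the strata of the part of $\wt B$ with coefficient $1$. We need the following standard facts about a g-lc pair $(X,B+M)$ of dimension $n$; see \cite[Section 4]{BZ16}, \cite[2.13 and 3.1]{Bir19} and \cite[Section 3]{HL22}.

\begin{enumerate}
\item[(G1)] There is a \emph{dlt model}, that is, a crepant birational morphism from a $\Q$-factorial g-lc pair $(X',B'+M')$ which is g-klt outside $\lfloor B'\rfloor$ and for which $(X',B')$ is dlt. We may arrange that a component of $\lfloor B'\rfloor$ maps onto any given lc centre.
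\item[(G2)] Each component $S$ of $\lfloor B'\rfloor$ carries a g-lc pair with $K_S+B_S+M_S\sim_\Q(K_{X'}+B'+M')|_S$, whose lc centres are lc centres of $(X',B'+M')$. Likewise, a g-lc pair restricts to a g-lc pair on a general fibre of a fibration.
\item[(G3)] If $X$ is $\Q$-factorial and klt, we can run a $(K_X+B+M)$-MMP with scaling of an ample divisor. Each step is a step of an MMP of some klt pair, so all varieties in it are $\Q$-factorial and klt. It ends with a Mori fibre space if $K_X+B+M$ is not pseudoeffective.
\item[(G4)] In (G3), negative extremal rays have length at most $2n$. Consequently, if $N$ is nef and Cartier and $k>2n$, then every ray contracted in a $(K_X+B+M+kN)$-MMP is $N$-trivial, and $N$ stays nef and Cartier.
\end{enumerate}

\subsection{Abundance and Generalised Abundance}

We denote by $P_\sigma$ the positive part of Nakayama's decomposition \cite[Chapter III]{Nak04}.

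\begin{thm}\label{thm:input}
The following hold in every dimension.
\begin{enumerate}
\item[(i)] If $(X,\Delta)$ is a projective log canonical pair and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semiample.
\item[(ii)] A g-lc pair $(X,B+M)$ with $K_X+B+M$ pseudoeffective has a minimal model. If $X$ is $\Q$-factorial and klt, then some MMP as in {\rm(G3)} terminates.
\item[(iii)] If $(X,\Delta)$ is a projective klt pair with $K_X+\Delta$ pseudoeffective and $L$ is nef, then there is a resolution $w\colon V\to X$ such that $P_\sigma\big(w^*(K_X+\Delta+L)\big)$ is a num-semiample $\Q$-divisor.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.1]{OAIa}; see also \cite[Theorem 1.1]{HJL26}. The first claim in (ii) is \cite[Theorem 1.1]{OAIb}, and it implies the second by \cite[Theorem 4.1]{HL22} or \cite[Theorem A]{TX24}. Part (iii) is the assertion $(Z_n)$ of \cite[\S3.1]{OAIc}, which is the form in which Generalised Abundance is proved there.

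\begin{cor}\label{cor:model}
In the situation of Theorem \ref{thm:input}(iii), set $D=K_X+\Delta+L$. Then there is a $D$-non-positive birational contraction from $X$ to a $\Q$-factorial g-klt pair $(X',\Delta'+L')$, where $\Delta'$ and $L'$ are the pushforwards of $\Delta$ and $L$, such that $D'=K_{X'}+\Delta'+L'$ is num-semiample.
\end{cor}

\begin{proof}
Take a small $\Q$-factorialisation and run an MMP as in Theorem \ref{thm:input}(ii). On a common resolution $(p,q)\colon V\to X\times X'$ we have $P_\sigma(p^*D)=q^*D'$, since $D'$ is nef. A nef positive part is compatible with pullback to higher models \cite[\S III.5]{Nak04}. Hence, for $V$ high enough, $q^*D'$ is num-semiample by Theorem \ref{thm:input}(iii). As $X'$ has rational singularities, $D'$ is num-semiample as well.
\end{proof}

\section{A criterion for semiampleness}\label{sec:criterion}

This section contains the proofs of Theorems \ref{thm:D} and \ref{thm:A}. The task is to descend a numerically trivial divisor along a Calabi--Yau fibration. Special fibres are controlled by the Cone theorem, and general fibres by the Euler characteristic.

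\subsection{Special fibres}

\begin{pro}\label{pro:special}
Let $(X,B+M)$ be a g-lc pair, and let $f\colon X\to T$ be a morphism to a projective variety with $K_X+B+M\equiv_f0$. Let $\beta\colon X\to A$ be a morphism to an abelian variety such that
$$\dim(f,\beta)(W)=\dim f(W)$$
for $W=X$ and for every lc centre $W$.

Then $\beta$ contracts every curve which is contracted by $f$. In particular, if $f$ is a fibration, then $\beta$ factors through $f$.
\end{pro}

\begin{proof}
The last claim follows from the first by the Rigidity lemma. We prove the first by induction on $\dim X$, the case of a point being trivial.

\medskip

\emph{Step 1.}
The hypotheses pass to a dlt model, so we may assume that $X$ is its own dlt model. Set $S=\lfloor B\rfloor$. By (G2) and induction, $\beta$ contracts every curve in $S$ which is contracted by $f$.

Let $\Theta$ and $H_T$ be ample divisors on $A$ and $T$. The pullback of $H_T$ to the normalisation of $(f,\beta)(X)$ is big. Hence for $k\gg0$ there is an effective divisor
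$$N\sim_\Q kf^*H_T-\beta^*\Theta.$$
With notation as in \eqref{eq:crepant}, fix a rational $\varepsilon>0$ such that $(\wt X,\wt B+\varepsilon\pi^*N)$ is sub-klt over $X\setminus S$.

\medskip

\emph{Step 2.}
Suppose that $f$ contracts a curve $C$ with $\beta^*\Theta\cdot C>0$. Choose an ample divisor $H$ on $X$ with $(H-\varepsilon\beta^*\Theta)\cdot C<0$. Since $\wt M+\pi^*H$ is nef and big, Kodaira's lemma gives an effective divisor $\wt\Gamma\sim_\Q\wt M+\pi^*H$ such that $(\wt X,\wt B+\varepsilon\pi^*N+\wt\Gamma)$ is still sub-klt over $X\setminus S$. Set $\Gamma=B+\varepsilon N+\pi_*\wt\Gamma\geq0$. Then $(X,\Gamma)$ is klt outside $S$, and
$$K_X+\Gamma\equiv_f H-\varepsilon\beta^*\Theta.$$

We apply the Cone theorem for arbitrary pairs \cite[Theorem 1.1]{Fuj11}. It says that $\overline{\mathrm{NE}}(X/T)$ is generated by its $(K_X+\Gamma)$-nonnegative part, by the image of the relative cone of curves of the non-lc locus $\Nlc(X,\Gamma)$, and by rational curves. The divisor $\beta^*\Theta$ vanishes on the second part because $\Nlc(X,\Gamma)\subseteq S$. It vanishes on rational curves because $A$ is abelian. Therefore $K_X+\Gamma$ is $f$-nef, which contradicts $(K_X+\Gamma)\cdot C<0$.
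\end{proof}

\subsection{General fibres}

The next lemma combines the theorem of Campana and P\u aun on orbifold cotangent bundles with a determinant argument as in \cite[Lemma 4.1]{LP18}.

\begin{lem}\label{lem:forms}
Let $(F,B+M)$ be a g-lc pair with $K_F+B+M\equiv0$, let $\pi\colon\wt F\to F$ be a resolution, and let $\mathcal P$ be a numerically trivial line bundle on $F$ which is not torsion. Then for all but finitely many $k\in\Z$ we have
$$H^0\big(\wt F,\Omega^i_{\wt F}\otimes\pi^*\mathcal P^{k}\big)=0\quad\text{for all }i\geq0.$$
\end{lem}

\begin{proof}
These spaces do not depend on the resolution, so we may take $\pi$ as in \eqref{eq:crepant}. The case $i=0$ is clear, so fix $i\geq1$. Let $d=\dim F$, let $H$ be ample on $F$, and consider the movable curve class $\gamma=(\pi^*H)^{d-1}$.

\medskip

\emph{Step 1.}
We claim that $c_1(\mathcal F)\cdot\gamma\leq0$ for every subsheaf $\mathcal F\subseteq(\Omega^1_{\wt F})^{\otimes i}$.

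Write $\wt B=B^+-B^-$, where $B^+$ and $B^-$ are effective without common components; then $B^-$ is $\pi$-exceptional. Let $\wt H$ be ample on $\wt F$ and let $\varepsilon>0$ be rational. As $\wt M+\varepsilon\wt H$ is ample, there is a log smooth log canonical pair $(\wt F,B_\varepsilon)$ with $B_\varepsilon\sim_\Q B^++\wt M+\varepsilon\wt H$. The divisor
$$K_{\wt F}+B_\varepsilon\equiv B^-+\varepsilon\wt H$$
is pseudoeffective.

Let $\mathcal E$ be the orbifold cotangent bundle of this pair on an adapted finite cover $\rho$ of $\wt F$. It contains $\rho^*\Omega^1_{\wt F}$, and $c_1(\mathcal E)=\rho^*(K_{\wt F}+B_\varepsilon)$. By \cite[Theorem 1.3]{CP19}, every quotient of $\mathcal E^{\otimes i}$ has nonnegative degree on $\rho^*\gamma$. Applying this to $\mathcal E^{\otimes i}/\rho^*\mathcal F$ we obtain
$$c_1(\mathcal F)\cdot\gamma\leq id^{i-1}(K_{\wt F}+B_\varepsilon)\cdot\gamma=\varepsilon\, id^{i-1}\wt H\cdot\gamma.$$
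The claim follows when $\varepsilon\to0$.

\medskip

\emph{Step 2.}
Let $\mathcal F\subseteq\Omega^i_{\wt F}$ be the sum of the images of all maps $\pi^*\mathcal P^{-k}\to\Omega^i_{\wt F}$ with $k\in\Z$. We may assume that its rank $r$ is positive. Choose sections $s_j$ of $\Omega^i_{\wt F}\otimes\pi^*\mathcal P^{k_j}$, for $1\leq j\leq r$, which give a basis of $\mathcal F$ at the generic point.

Suppose that $\Omega^i_{\wt F}\otimes\pi^*\mathcal P^{k}$ has a nonzero section $s$ for some $k\notin\{k_1,\dots,k_r\}$. After renumbering, $s,s_2,\dots,s_r$ also give a generic basis. Set $\ell=k_2+\dots+k_r$. The wedge products of the two bases are nonzero sections of
$$\det\mathcal F\otimes\pi^*\mathcal P^{k_1+\ell}\quad\text{and}\quad\det\mathcal F\otimes\pi^*\mathcal P^{k+\ell}.$$
By Step 1 their zero divisors have nonpositive degree on $\gamma$, so they are $\pi$-exceptional. Thus $\mathcal P^{k-k_1}$ is trivial away from a subset of codimension at least $2$ in $F$. It is then trivial since $F$ is normal, a contradiction.
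\end{proof}

\subsection{Proofs of Theorems \ref{thm:D} and \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Write $D=f^*H+Q$, where $f\colon X\to T$ is a fibration, $H$ is ample and $Q\equiv0$.

\medskip

\emph{Step 1.}
We prove (i). The condition is clearly necessary. If it holds, then $\beta_Q$ factors through $f$ by Lemma \ref{lem:fibre} and Proposition \ref{pro:special}. Hence $Q\sim_\Q f^*Q_T$ with $Q_T\equiv0$, and $D\sim_\Q f^*(H+Q_T)$ is semiample.

\medskip

\emph{Step 2.}
We prove (ii). Let $W\in\mathcal W$ satisfy $\kappa(W,D|_W)=-\infty$; we show that $\wt\chi(W)=0$. Let $h\colon\wt W\to Z$ be the fibration in the Stein factorisation of $\wt W\to T$, and let $G$ be a general fibre of $h$. By Lemma \ref{lem:fibre}, $\beta_Q$ is not constant on $G$.

By (G1) and (G2) there is a g-lc pair $(W',B'+M')$ with a surjective morphism to $W$, such that $K_{W'}+B'+M'$ is $\Q$-linearly equivalent to the pullback of $D$; if $W=X$ we take $W'=X$. A general fibre $F$ of the Stein factorisation of $W'\to T$ carries a g-lc pair with numerically trivial adjoint divisor. As $G$ is general, we may choose $F$ and a resolution $\wt F$ so that $\wt F$ maps onto $G$.

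Let $\mathcal P\in\Pic^0(X)$ be a positive multiple of $Q$; we use the same letter for its pullbacks. By Lemma \ref{lem:beta}, $\mathcal P$ is not torsion on $F$. Pullback of twisted forms from $G$ to $\wt F$ is injective, so Lemma \ref{lem:forms} gives an integer $k$ with
$$H^0(G,\Omega^i_G\otimes\mathcal P^k)=0\quad\text{for all }i.$$
Since $\mathcal P|_G$ is unitary flat, Hodge symmetry yields $H^i(G,\mathcal P^{-k})=0$ for all $i$. By Serre duality, $H^j(G,\omega_G\otimes\mathcal P^k)=0$ for all $j$.

It follows that all sheaves $R^jh_*(\omega_{\wt W}\otimes\mathcal P^k)$ vanish near the point $h(G)$. They are torsion free by Koll\'ar's theorem, which allows numerically trivial twists \cite[Corollary 10.15]{Kol95}. Hence they are zero, and
$$(-1)^{\dim W}\wt\chi(W)=\chi(\wt W,\omega_{\wt W})=\chi(\wt W,\omega_{\wt W}\otimes\mathcal P^k)=0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
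The divisor $G-(K_X+\Delta)$ is nef, so we may assume that $G=K_X+\Delta+L$. Let $(X',\Delta'+L')$ be the model from Corollary \ref{cor:model}. It has no lc centres, and $\wt\chi(X')=\chi(X,\OO_X)\neq0$. By Theorem \ref{thm:D} the divisor $K_{X'}+\Delta'+L'$ is semiample.
\end{proof}

\section{Automorphisms of good minimal models}\label{sec:aut}

We now turn to Theorem \ref{thm:B} and Corollary \ref{cor:C}. The main point is that the part of the irregularity of a good minimal model which does not come from its canonical model is produced by automorphisms.

\begin{thm}\label{thm:aut}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ semiample, and let $f\colon X\to Y$ be the associated fibration. Let $A=\Aut^0(X,\Delta)$ and let $o\colon A\to X$ be an orbit map. Then:
\begin{enumerate}
\item[(i)] $A$ is an abelian variety, $f\circ o$ is constant, and $o^*\colon\Pic^0(X)\to\Pic^0(A)$ is surjective,
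\item[(ii)] if $Q\equiv0$ and $o^*Q$ is torsion, then $Q\sim_\Q f^*Q_Y$ for some $Q_Y\equiv0$.
\end{enumerate}
In particular, $\dim A=q(X)-q(Y)$.
\end{thm}

We first construct an action over an open subset of $Y$; compare \cite{Chu24,HWZ24}. We then show that it is regular by an argument modelled on \cite{Han87}.

\begin{proof}
\emph{Step 1.}
We prove (i). Let $H$ be an ample Cartier divisor on $X$. As $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudoeffective, only finitely many automorphisms of $(X,\Delta)$ preserve $\OO_X(H)$ by \cite[Proposition 10.1]{PZ19}. Thus the homomorphism
$$\psi\colon A\to\Pic^0(X),\qquad a\mapsto a^*H-H,$$
has finite kernel, and $A$ is an abelian variety. It acts trivially on each vector space $H^0\big(X,m(K_X+\Delta)\big)$, so $f\circ o$ is constant.

By the Rigidity lemma, an abelian subvariety of $A$ which fixes a point of $X$ acts trivially. Hence $o$ is finite and $o^*H$ is ample. The composite $o^*\circ\psi$ is the isogeny defined by $o^*H$, so $o^*$ is surjective.

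\medskip

\emph{Step 2.}
Let $\alpha\colon X\to\Alb(X)$ be the Albanese morphism. It is equivariant for a homomorphism $A\to\Alb(X)$. In Steps 3--5 we prove:

\medskip

\emph{Claim.} There is an abelian subvariety $J$ of the image of $A\to\Alb(X)$ such that $\alpha$ maps a general fibre of $f$ onto a translate of $J$.

\medskip

The Claim implies (ii). Indeed, write $Q\sim_\Q\alpha^*Q_1$ with $Q_1\equiv0$. If $o^*Q$ is torsion, then $Q_1$ is torsion on the image of $A$, hence on $J$ and its translates. So $Q$ is torsion on a general fibre of $f$. By Lemma \ref{lem:beta} and Proposition \ref{pro:special}, $\beta_Q$ factors through $f$, which gives (ii). By (i) and (ii), $f^*\Pic^0(Y)$ is the identity component of the kernel of $o^*$, and the formula for $\dim A$ follows.

Let $(X',\Delta')\to(X,\Delta)$ be a $\Q$-factorial terminalisation \cite[Corollary 1.4.3]{BCHM}. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}, the action of $\Aut^0(X',\Delta')$ descends to $(X,\Delta)$. To prove the Claim we may therefore assume that $(X,\Delta)$ is $\Q$-factorial and terminal.

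\medskip

\emph{Step 3.}
Let $K=\C(Y)$, let $(X_K,\Delta_K)$ be the generic fibre of $f$, and set $\mathcal G=\Aut^0(X_K,\Delta_K)$. The geometric generic fibre is a klt Calabi--Yau pair. By the main theorem of \cite{Xu20}, $\mathcal G$ is an abelian variety, and $\mathcal G_{\overline K}$ acts transitively on the Albanese variety of $X_{\overline K}$.

The map $X_K\to\Alb(X)_K$ is equivariant for a homomorphism $\rho\colon\mathcal G\to\Alb(X)_K$. Abelian subvarieties of $\Alb(X)_K$ are defined over $\C$, so $\rho(\mathcal G)=J_K$ for an abelian subvariety $J\subseteq\Alb(X)$. By transitivity, $\alpha$ maps a general fibre of $f$ onto a translate of $J$.

By Poincar\'e reducibility there is a homomorphism $\sigma\colon J_K\to\mathcal G$ such that $\rho\circ\sigma$ is multiplication by some $e>0$. We spread out the resulting action of $J_K$ on $X_K$. This gives a dense open subset $U\subseteq Y$ and an action of $J$ on $X_U=f^{-1}(U)$ over $U$, which preserves $\Delta|_{X_U}$ and satisfies
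\begin{equation}\label{eq:translation}
\alpha(b\cdot x)=\alpha(x)+eb\quad\text{for }b\in J,\ x\in X_U.
\end{equation}

\medskip

\emph{Step 4.}
We show that each $b\in J$, viewed as a birational self-map of $X$, is an isomorphism in codimension $1$.

For $m$ sufficiently divisible, there are a rational $m$-canonical form $\omega$ on $X$ and a Cartier divisor $\Gamma$ on $Y$ with
$$\ddiv(\omega)+m\Delta=f^*\Gamma.$$
Shrink $U$ so that it avoids $\Gamma$. Let $X^\circ$ be the smooth locus of $X_U\setminus\Supp\Delta$. It is $J$-invariant, and $\omega$ has neither zeros nor poles on it. Therefore $(b,x)\mapsto(b^*\omega/\omega)(x)$ is a regular function on $J\times X^\circ$. As $J$ is proper and connected, $b^*\omega=\omega$ for all $b$.

Fix $b$, and let $p,q\colon V\to X$ be resolutions with $q=b\circ p$. Define $\Delta_p$ by $K_V+\Delta_p=p^*(K_X+\Delta)$, and similarly $\Delta_q$. Since $p^*\omega=q^*\omega$ and $f\circ p=f\circ q$, we have
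$$m\Delta_p=p^*f^*\Gamma-\ddiv(p^*\omega)=q^*f^*\Gamma-\ddiv(q^*\omega)=m\Delta_q.$$
The pair is terminal, so a prime divisor on $V$ is $p$-exceptional precisely when its coefficient in $\Delta_p$ is negative, and likewise for $q$. Hence $p$ and $q$ have the same exceptional divisors.

\medskip

\emph{Step 5.}
By Step 4 and since $X$ is $\Q$-factorial, $J$ acts on the group of integral Weil divisors on $X$ modulo numerical equivalence. This group is free of finite rank $r$. The action is trivial, because $J$ is divisible and $\GL_r(\Z)$ is residually finite.

Thus $b_*H\equiv H$ is ample for each $b\in J$. A map which is an isomorphism in codimension $1$ and takes an ample divisor to an ample divisor is an isomorphism, so $b$ is an automorphism of $X$. It preserves $\Delta$ since $\Delta_p=\Delta_q$.

The automorphisms of $(X,\Delta)$ which fix the numerical class of $H$ form an algebraic group with finitely many components, whose identity component is $A$. Being divisible, $J$ maps into $A$. By \eqref{eq:translation} the image of $A$ in $\Alb(X)$ contains $eJ=J$. This proves the Claim.
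\end{proof}

We recall some facts on a nef line bundle $\mathcal L$ on an abelian variety $A$, see \cite[\S2.4 and \S3.3]{BL04}. Let $A_{\mathcal L}$ be the identity component of the kernel of
$$\phi_{\mathcal L}\colon A\to\Pic^0(A),\qquad a\mapsto t_a^*\mathcal L\otimes\mathcal L^{-1}.$$
It is the largest abelian subvariety on which $\mathcal L$ is numerically trivial. The bundle $\mathcal L$ is semiample if and only if it is torsion on $A_{\mathcal L}$. The image of $\phi_{\mathcal L}$ is the kernel of the restriction $\Pic^0(A)\to\Pic^0(A_{\mathcal L})$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:input}(i) we have $K_{X_0}+\Delta_0\sim_\Q f^*H$, where $f\colon X_0\to Y$ is a fibration and $H$ is ample. As $q(X)=q(X_0)$, the first assertion is contained in Theorem \ref{thm:aut}. Clearly (b) implies (a).

\medskip

\emph{Step 1.}
We show that (a) implies (b). Suppose that $K_X+\Delta+t_1L$ is $\Q$-effective for some $t_1>0$. The case $t=0$ of (b) is known, so fix $t>0$. Let $X'$ be the model from Corollary \ref{cor:model} for the nef divisor $tL$. Write
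$$D'=K_{X'}+\Delta'+tL'=g^*H'+Q,$$
where $g$ is a fibration, $H'$ is ample and $Q\equiv0$. Let $F$ be a very general fibre of $g$.

The divisor $(K_{X'}+\Delta')|_F$ is $\Q$-effective, the divisor $tL'|_F$ is pseudoeffective, and their sum is numerically trivial. Hence $(K_{X'}+\Delta')|_F$ is torsion and $L'|_F\equiv0$. Since $(K_{X'}+\Delta'+t_1L')|_F$ is $\Q$-effective, $L'|_F$ is torsion too. So $Q|_F$ is torsion, and $D'$ is semiample by Lemma \ref{lem:fibre} and Theorem \ref{thm:D}(i).

\medskip

\emph{Step 2.}
Set $L_0=\varphi_*L$. By Corollary \ref{cor:model} the divisor $K_X+\Delta+L$ is numerically equivalent to an effective divisor. Pushing forward, we find divisors $E\geq0$ and $Q\equiv0$ on $X_0$ with
\begin{equation}\label{eq:E}
E\sim_\Q f^*H+L_0+Q.
\end{equation}
Choose $m>0$ such that $mE$ is Cartier. For $x\in X_0$ let $o_x$ be its orbit map, and set $\mathcal L_x=o_x^*\OO_{X_0}(mE)$. The numerical class of $\mathcal L_x$ is independent of $x$. It is effective for $x\notin\Supp E$, hence nef. Let $A_1=A_{\mathcal L_x}$.

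For $x\notin\Supp E$ the numerically trivial bundle $\mathcal L_x|_{A_1}$ has a nonzero section, so it is trivial. By the Seesaw theorem it is trivial for all $x$. Since $f\circ o$ is constant, \eqref{eq:E} now shows that $o^*L_0$ is nef and that
\begin{equation}\label{eq:c}
\text{(c) holds}\quad\Longleftrightarrow\quad (o^*Q)|_{A_1}\text{ is torsion}.
\end{equation}
If (b) holds, we can take $Q=0$ in \eqref{eq:E}. Thus (b) implies (c).

\medskip

\emph{Step 3.}
We show that (c) implies (a). By \eqref{eq:c}, after replacing $m$ by a multiple we have $mQ\in\Pic^0(X_0)$, and $o^*(mQ)$ is trivial on $A_1$. Let $\mathcal L=o^*\OO_{X_0}(mE)$. Then $-o^*(mQ)=\phi_{\mathcal L}(a)$ for some $a\in A$. As $a\circ o=o\circ t_a$, the numerically trivial divisor $a^*E-E+Q$ pulls back to a torsion divisor on $A$. By Theorem \ref{thm:aut}(ii) it is $\Q$-linearly equivalent to $f^*Q_Y$ for some $Q_Y\equiv0$. Together with \eqref{eq:E} this gives
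$$L_0+kf^*H\sim_\Q a^*E+f^*\big((k-1)H-Q_Y\big),$$
which is $\Q$-effective for all $k\geq2$.

Let $(p,q)\colon V\to X\times X_0$ be a common resolution. Then
$$K_X+\Delta=p_*q^*(K_{X_0}+\Delta_0)+E_1\quad\text{and}\quad L=p_*q^*L_0+E_2,$$
where $E_1$ and $E_2$ are $\varphi$-exceptional. Since $\varphi$ is a minimal model, every $\varphi$-exceptional prime divisor has a positive coefficient in $E_1$. Hence $kE_1+E_2\geq0$ for $k\gg0$, and then $k(K_X+\Delta)+L$ is $\Q$-effective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Theorem \ref{thm:B} shows that (c) implies (b), and (b) clearly implies (a). If $A\neq0$, then by Theorem \ref{thm:aut}(i) there is a divisor $L\equiv0$ on $X$ such that $o^*\varphi_*L$ is not torsion. Then $\kappa(X,K_X+\Delta+L)=-\infty$ by Theorem \ref{thm:B}. So (a) implies (c).

Now let $X$ be smooth, $\Delta=0$ and $K_X$ nef; we may take $X_0=X$. Suppose that $A\neq0$. By Theorem \ref{thm:aut}(i) the homomorphism $A\to\Alb(X)$ has finite kernel. Hence there are a holomorphic vector field $\xi$ and a holomorphic $1$-form $\eta$ on $X$ with $\eta(\xi)=1$. Neither has a zero, and all Chern numbers of $X$ vanish by Bott's theorem \cite{Bot67}.

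If $A=0$, then the Albanese morphism $\alpha$ contracts the general fibre of $X\to Y$, by the Claim in the proof of Theorem \ref{thm:aut}. As in Step 1 of the proof of Proposition \ref{pro:special}, $dK_X-\alpha^*\Theta$ then has a nonzero section for some $d>0$ and some ample Cartier divisor $\Theta$. By \cite[Theorem 2.1]{PS14}, this forces every holomorphic $1$-form on $X$ to have a zero.
\end{proof}

\section{Nonvanishing for log canonical pairs}\label{sec:lc}

We deduce Theorem \ref{thm:E} from Theorem \ref{thm:A} by descending along a tower of Mori fibre spaces. These preserve the Euler characteristic of the structure sheaf. The use of pseudoeffective thresholds to produce such fibrations goes back to \cite{DHP13,Gon15}, and to \cite{HLiu20} for generalised pairs.

We need two further tools.

\begin{enumerate}
\item[(G5)] Let $h\colon X\to Y$ be a fibration. If $(X,B+M)$ is g-lc and $K_X+B+M\sim_{\Q,h}0$, then $K_X+B+M\sim_\Q h^*(K_Y+B_Y+M_Y)$ for a g-lc pair on $Y$ \cite[Theorem 1.4]{Fil20}. If $(X,\Delta)$ is log canonical and $K_X+\Delta\sim_{\Q,h}0$, then $K_X+\Delta\sim_\Q h^*(K_Y+\Delta_Y)$ for a log canonical pair $(Y,\Delta_Y)$, because the moduli part is b-semiample \cite{BFMT25}.
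\item[(G6)] Consider g-lc pairs of bounded dimension, with real boundary coefficients in a fixed DCC set, and such that a fixed multiple of $\wt M$ is Cartier. The log canonical thresholds of effective divisors with coefficients in this set satisfy the ACC. If $K_X+B+M\equiv0$, then the coefficients of $B$ lie in a fixed finite set \cite[Theorems 1.5 and 1.6]{BZ16}.
\end{enumerate}

\begin{pro}\label{pro:tower}
Let $X$ be a $\Q$-factorial projective klt variety with $\chi(X,\OO_X)\neq0$. Let $(X,\Delta)$ be a log canonical pair with $K_X+\Delta\sim_\Q f^*H$, where $f\colon X\to Z$ is a fibration and $H$ is ample. Let $(X,B+M)$ be a g-lc pair such that $R:=K_X+B+M$ is pseudoeffective.

Then $R+kf^*H$ is $\Q$-effective for $k\gg0$.
\end{pro}

\begin{proof}
We use induction on $n=\dim X$. Step 1 includes the case $n=\dim Z$.

\medskip

\emph{Step 1.}
Assume first that no component of $\Delta$ dominates $Z$. Then $K_X+kf^*H\sim_\Q(k+1)f^*H-\Delta$ is $\Q$-effective for $k\gg0$. Let $\pi\colon\wt X\to X$ be a log resolution which carries $\wt M$. Since $X$ is klt and $f^*H$ is semiample, there is a klt pair $(\wt X,\Gamma)$ with
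$$K_{\wt X}+\Gamma\sim_\Q\pi^*(K_X+kf^*H)+E,$$
where $E\geq0$ is $\pi$-exceptional. By Theorem \ref{thm:A}, $K_{\wt X}+\Gamma+\wt M$ is $\Q$-effective. We conclude by pushing forward and adding $B$.

\medskip

\emph{Step 2.}
From now on some component of $\Delta$ dominates $Z$. Choose a rational $c>0$ such that $R-c\Delta$ has negative degree on a general complete intersection curve in a general fibre of $f$. Let $N$ be $2n+1$ times the pullback of a positive Cartier multiple of $H$. Set $s=1/(1+c)$, and for real $0\leq t\leq c$ define
$$B_t=s(c-t)\Delta+sB,\qquad M'=sM+N,\qquad D_t=K_X+B_t+M'.$$
The pair $(X,B_t+sM)$ is a convex combination of $(X,\Delta)$, $(X,0)$ and $(X,B+M)$, so $(X,B_t+M')$ is g-lc. Moreover,
\begin{equation}\label{eq:Dt}
D_t=s(R-t\Delta)+sc(K_X+\Delta)+N.
\end{equation}
Thus $D_0$ is pseudoeffective and $D_c$ is not. Let $\tau\in[0,c)$ be the largest number for which $D_\tau$ is pseudoeffective. We keep the same notation for the pushforwards of divisors under birational contractions.

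\medskip

\emph{Step 3.}
We show that $\tau$ is rational. Take rational numbers $t_i\in(\tau,c)$ which decrease to $\tau$. By (G3), a $D_{t_i}$-MMP ends with a Mori fibre space $X_i\to Y_i$, and $(X_i,B_{t_i}+M')$ is g-lc. On $X_i$ the divisor $D_\tau$ is pseudoeffective, hence nef over $Y_i$. Therefore $\Delta$ is ample over $Y_i$, and there is a unique $\tau_i\in[\tau,t_i)$ with $D_{\tau_i}\equiv0$ over $Y_i$. Intersecting with a curve in a fibre shows that $\tau_i$ is rational.

The log canonical threshold of $s\Delta$ with respect to $(X_i,B_c+M')$ is at least $c-t_i$. By (G6) it is at least $c-\tau$ for $i\gg0$. Hence $(X_i,B_{\tau_i}+M')$ is g-lc for $i\gg0$.

If $\tau$ were irrational, we could pass to a subsequence along which $\tau_i$ is strictly decreasing and a fixed component of $\Delta$ dominates $Y_i$. The coefficients of the divisors $B_{\tau_i}$ would then form a DCC set, and the coefficient of this component would be strictly increasing. Restricting to general fibres of $X_i\to Y_i$ would contradict (G6).

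\medskip

\emph{Step 4.}
By Theorem \ref{thm:input}(ii), a $D_\tau$-MMP $X\dashrightarrow X'$ ends with $D_\tau$ nef. It is an MMP over $Z$ by (G4). For $t>\tau$ close to $\tau$ all its steps are $D_t$-negative, so $D_t$ is not pseudoeffective on $X'$.

Choose a large integer $\ell$ such that $\ell D_\tau$ is $2n+1$ times a Cartier divisor on $X'$. Then
$$D_c+\ell D_\tau=(1+\ell)D_{(c+\ell\tau)/(1+\ell)}$$
is not pseudoeffective on $X'$. It is the adjoint divisor of a g-lc pair with boundary $B_c$ and nef part $M'+\ell D_\tau$. By (G3), an MMP $X'\dashrightarrow X''$ for it ends with a Mori fibre space $h\colon X''\to Y$. By (G4), all the contracted rays, including that of $h$, are $D_\tau$-trivial and $N$-trivial. Therefore $X\dashrightarrow X''$ is a $D_\tau$-non-positive map over $Z$, there is an induced fibration $g\colon Y\to Z$, and $D_\tau\sim_{\Q,h}0$ on $X''$.

\medskip

\emph{Step 5.}
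The variety $Y$ is $\Q$-factorial and klt, see \cite[Proposition 3.36]{KM98} and \cite[Corollary 3.5]{Fuj99}. By Kawamata--Viehweg vanishing, $\chi(Y,\OO_Y)=\chi(X'',\OO_{X''})\neq0$. The pair $(X'',\Delta)$ is log canonical, since it is crepant to $(X,\Delta)$. By (G5) there are a log canonical pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y\sim_\Q g^*H$, and a g-lc pair on $Y$ whose adjoint divisor $R_Y$ satisfies $D_\tau\sim_\Q h^*R_Y$. In particular, $R_Y$ is nef.

By induction $R_Y+kg^*H$ is $\Q$-effective for $k\gg0$. Hence $D_\tau+kf^*H$ is $\Q$-effective on $X$, and we conclude by \eqref{eq:Dt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
We pass to a log resolution, taking as boundary the strict transform of $\Delta$ plus the reduced exceptional divisor. Thus we may assume that $(X,\Delta)$ is log smooth. By Theorem \ref{thm:input}, a $(K_X+\Delta)$-MMP $\varphi\colon X\dashrightarrow X_0$ ends with $K_{X_0}+\Delta_0\sim_\Q f^*H$, where $f$ is a fibration and $H$ is ample. The variety $X_0$ is $\Q$-factorial and klt, and $\chi(X_0,\OO_{X_0})\neq0$.

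Let $Q\equiv0$ be a divisor on $X$. Then $\varphi_*Q\equiv0$, and $\varphi$ is $(K_X+\Delta+Q)$-non-positive. Theorem \ref{thm:D}(ii), applied with $W=X_0$ and with nef part $\varphi_*Q$, shows that
\begin{equation}\label{eq:twist}
K_X+\Delta+Q\ \text{ is $\Q$-effective for every }Q\equiv0.
\end{equation}

Fix a rational $t_1>0$ such that every step of $\varphi$ is $(K_X+\Delta+tL)$-negative for $0\leq t\leq t_1$. Then $(X_0,\Delta_0+t_1\varphi_*L)$ is a g-lc pair with pseudoeffective adjoint divisor. By Proposition \ref{pro:tower}, the divisor $(k+1)(K_{X_0}+\Delta_0)+t_1\varphi_*L$ is $\Q$-effective for some $k>0$. Set $t_0=t_1/(2k+2)$. Then $K_X+\Delta+2t_0L$ is $\Q$-effective, and by convexity so is $K_X+\Delta+2tL$ for all rational $0\leq t\leq t_0$.

Finally, if $G=K_X+\Delta+tL+Q$ with $Q\equiv0$, then
$$2G=(K_X+\Delta+2tL)+(K_X+\Delta+2Q)$$
is $\Q$-effective by \eqref{eq:twist}.
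\end{proof}

\section{Examples}\label{sec:examples}

The following examples account for the hypotheses of Theorems \ref{thm:D} and \ref{thm:E}.

\begin{exa}
\emph{There is a log canonical threefold $X$ with $\chi(X,\OO_X)=1$ and $\kappa(X,K_X)=0$, and a divisor $G\equiv K_X$ with $\kappa(X,G)=-\infty$.}

Let $\sigma\colon Z\to S$ be the blowup of an abelian surface at a point. Let $\Gamma$ be the exceptional curve, and let $u$ be the section of $\OO_Z(\Gamma)$ which defines it. Let $h\colon X\to Z$ be the Weierstrass fibration
$$y^2=x^3+u^6$$
associated with the line bundle $\OO_Z(\Gamma)$. It is singular only along $x=y=u=0$. There it is locally the product of a smooth curve and a simple elliptic surface singularity, so $X$ is normal and log canonical. We have
$$R^1h_*\OO_X\simeq\OO_Z(-\Gamma)\quad\text{and}\quad K_X\sim h^*(K_Z+\Gamma)\sim2h^*\Gamma.$$
Hence
$$\chi(X,\OO_X)=\chi(Z,\OO_Z)-\chi\big(Z,\OO_Z(-\Gamma)\big)=\chi(\Gamma,\OO_\Gamma)=1.$$
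Let $P\in\Pic^0(S)$ be non-torsion and set $G=K_X+h^*\sigma^*P$. For all $m>0$,
$$H^0(X,mG)=H^0(Z,2m\Gamma+m\sigma^*P)=H^0(S,mP)=0.$$
Here $X$ is birational to the product of $S$ and an elliptic curve, so $\wt\chi(X)=0$.
\end{exa}

\begin{exa}
\emph{There is a log smooth surface pair $(X,E)$ with $\chi(X,\OO_X)=3$ and $K_X+E$ semiample, and a divisor $G\equiv K_X+E$ which is not semiample.}

Let $\pi\colon C\to E$ be a double cover of an elliptic curve branched at six points. Then $C$ has genus $4$, and it is not hyperelliptic by the Castelnuovo--Severi inequality. The surface $X=\Sym^2C$ has $\chi(X,\OO_X)=1-4+6=3$. It embeds in the Jacobian of $C$, so $K_X$ is nef.

The map $e\mapsto\pi^*e$ embeds $E$ in $X$. Since $(K_X+E)|_E\sim0$, the divisor $K_X+E$ is nef, hence semiample. The curve $E$ is not contracted in the Jacobian, so some $P\in\Pic^0(X)$ is non-torsion on $E$. Then $E$ lies in the stable base locus of $G=K_X+E+P$.
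\end{exa}

\begin{exa}
We finish with a classical example. Let $X$ be the blowup of $\mathbb P^2$ at nine very general points, and let $E$ be the strict transform of the cubic through them. For the nef divisor $L=E$, the divisor $K_X+E+L\sim E$ is nef but not num-semiample, although $\chi(X,\OO_X)=1$. Thus one cannot ask for good models in Theorem \ref{thm:E}. Writing $E\sim K_X+2L$, we also see that num-semiampleness cannot be weakened to nefness in Theorem \ref{thm:D}.
\end{exa}

\end{document}
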